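\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Teo}{Theorem}
\newtheorem{Lema}{Lemma}[section]
\newtheorem{Prop}[Lema]{Proposition}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lema]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Ends}{\mathrm{Ends}}

\title{Elementary equivalence of curve graphs of infinite type surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be an orientable surface of infinite type and let $\CC(S)$ be its curve graph. We classify these graphs up to elementary equivalence. A complete set of invariants is given by the genus, the number of punctures and the weak second order theory of a Boolean algebra of sets of ends. We also show that $\CC(S)$ always interprets arithmetic, so that its theory is undecidable. Finally, we study first order rigidity. The complement of a countably infinite compact subset of a closed surface is determined by the theory of its curve graph if and only if this subset has finite Cantor--Bendixson rank.
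\end{abstract}

\section{Introduction}

The curve graph $\CC(S)$ of a surface $S$ has one vertex for each isotopy class of essential simple closed curves, and one edge for each pair of classes with disjoint representatives. Its first order theory, that is, the set of sentences about vertices and adjacency that it satisfies, has been investigated mainly for surfaces of \emph{finite type}. In this article we treat surfaces of infinite type and solve the Tarski problem for their curve graphs: we determine when two of them satisfy the same sentences. The answer involves three invariants:
\begin{enumerate}
\item The \emph{genus} $g(S)\in\N\cup\{\infty\}$.
\item The \emph{number of punctures} $p(S)\in\N\cup\{\infty\}$. A puncture is an isolated planar end.
\item The \emph{end algebra} $\EE(S)$. This is the Boolean algebra of clopen subsets of the space $E(S)$ of all ends that are not punctures. It comes with two ideals, formed by the sets on which genus, respectively punctures, do not accumulate.
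\end{enumerate}
All our surfaces are connected, oriented and second countable, and have empty boundary unless we say otherwise. Two end algebras are \emph{weakly second order equivalent} if they satisfy the same sentences when one may quantify over elements, over finite sequences of elements and over natural numbers (see \S\ref{SS:logic}).

The classification of curve graphs up to isomorphism is known. It goes back to Ivanov \cite{Iva} in finite type. Two surfaces of infinite type with isomorphic curve graphs are homeomorphic. This was proved by Hern\'andez Hern\'andez and Valdez \cite{HV} when there are no planar ends, and in general by Hern\'andez Hern\'andez, Morales and Valdez \cite{HMV} and by Bavard, Dowdall and Rafi \cite{BDR}. These proofs use infinite collections of curves, such as pants decompositions, and so they do not tell us how much of $S$ is retained by the first order theory. Our main result answers this question. We write $\equiv$ for elementary equivalence.

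\begin{Teo}\label{T:class}
Let $S_1$ and $S_2$ be surfaces of infinite type. Then $\CC(S_1)\equiv\CC(S_2)$ if and only if $g(S_1)=g(S_2)$, $p(S_1)=p(S_2)$, and $\EE(S_1)$ is weakly second order equivalent to $\EE(S_2)$.
\end{Teo}

No hypothesis is made on the spaces of ends. The theorem is also effective. In \S\ref{SS:logic} we collect the three invariants in a single structure $\WW(S)$, and we prove the following.

\begin{Teo}\label{T:trans}
There are computable maps $\varphi\mapsto\varphi^{\dagger}$, from sentences about graphs to sentences in the language of $\WW(S)$, and $\psi\mapsto\psi^{\ddagger}$, in the opposite direction, such that for every surface $S$ of infinite type
\[
\CC(S)\models\varphi\iff\WW(S)\models\varphi^{\dagger},
\qquad
\WW(S)\models\psi\iff\CC(S)\models\psi^{\ddagger}.
\]
\end{Teo}

Disarlo, Koberda and de la Nuez Gonz\'alez \cite{DKN} proved that curve graphs of finite type surfaces are $\omega$-stable. Bering and Gaster \cite{BG} proved that the random graph embeds in $\CC(S)$ exactly when $S$ has infinite genus, which rules out stability in that case. We obtain a stronger conclusion, and it also holds for planar surfaces.

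\begin{Cor}\label{C:arith}
The curve graph of every surface of infinite type interprets $(\N,+,\cdot)$ without parameters. In particular, its theory is undecidable and unstable.
\end{Cor}

We then ask which surfaces can be recovered from the theory. Let $Y$ be an infinite, compact, metrizable, totally disconnected space, and let $Y^{(k)}$ be its $k$-th Cantor--Bendixson derivative. For $g\in\N$, denote by $S_g(Y)$ the closed surface of genus $g$ minus a copy of $Y$. Denote by $S_\infty(Y)$ the surface without planar ends whose space of ends is $Y$.

\begin{Teo}\label{T:rigid}
Let $S$ be a surface of infinite genus with finitely many ends, or let $S=S_g(Y)$, where $g\in\N\cup\{\infty\}$ and either $Y$ is a Cantor set or $Y^{(k)}=\emptyset$ for some $k\in\N$. Then there is a sentence $\varphi_S$ such that, for every surface $S'$, we have $\CC(S')\models\varphi_S$ if and only if $S'$ is homeomorphic to $S$.
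\end{Teo}

In \S\ref{S:counter} we show that the hypothesis on the rank is optimal. For a fixed $g$, all the surfaces $S_g(Y)$ with $Y$ countable of infinite rank have elementarily equivalent curve graphs. We describe their equivalence class completely, and it contains surfaces with uncountably many ends.

The main step in the proofs is to quantify over arbitrarily large finite families of disjoint subsurfaces using only three curves (lemma \ref{L:code}). This lets the graph count such subsurfaces and store finite sequences of sets of ends. For the other direction we follow a formula through a growing sequence of finite type subsurfaces (proposition \ref{P:induction}). That argument is a hands-on version of the pullback theorem of Knight, Miller and Vanden Boom \cite{KMV}.

For related work in other settings, see \cite{KKN} on first order rigidity of homeomorphism groups of compact manifolds, and \cite{KMS} on groups in which first order logic has the strength of weak second order logic.

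\section{Preliminaries}

\subsection{Ends and frames}\label{SS:ends}

Let $\Ends(S)$ be the space of ends of $S$. We use two classical results.

\begin{Teo}[\cite{Ric}]\label{T:Ric}
Two surfaces are homeomorphic if and only if they have the same genus and there is a homeomorphism between their spaces of ends that matches the sets of nonplanar ends.
\end{Teo}

\begin{Teo}[\cite{MS}]\label{T:MS}
Let $k\ge0$ and $n\ge1$ be integers. Any two compact metrizable spaces whose $k$-th derivatives have exactly $n$ points are countable and homeomorphic.
\end{Teo}

The space $E(S)\subset\Ends(S)$ is compact, and it is nonempty exactly when $S$ has infinite type. From now until \S\ref{SS:rigid} we assume that this is the case. Let $B$ be the Boolean algebra of clopen subsets of $E(S)$. Let $I_g\subset B$ consist of the sets that contain no nonplanar end, and let $I_p\subset B$ consist of the sets that contain no limit of punctures. The end algebra is $\EE(S)=(B,I_g,I_p)$.

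If $U\subset S$ is a connected open set bounded by finitely many circles, we write $E(U)\in B$ for the set of points of $E(S)$ of which $U$ is a neighbourhood. Then $U$ has infinite type if and only if $E(U)\ne\emptyset$. It has finite genus if and only if $E(U)\in I_g$, and finitely many punctures if and only if $E(U)\in I_p$.

We will often use the following operation. Suppose that $U_1,\dots,U_n$ have pairwise disjoint closures and that each is bounded by one circle. Their complement is connected, so any two of them can be joined by a thin band that avoids the others. The result is again a family of the same kind. By repeating this we can merge the $U_i$ according to any partition of $\{1,\dots,n\}$. We call this \emph{tubing}. Genus, number of punctures and sets of ends are additive under tubing.

\begin{Def}[\sc Frames]
A \emph{frame} is a connected subsurface $F$ of finite type, closed in $S$ and with compact boundary, such that each component of $S\setminus F$ is bounded by one circle, has infinite type, has genus $0$ or $\infty$, and has $0$ or $\infty$ punctures.
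\end{Def}

Put $g_0=g(S)$ if $g(S)$ is finite, and $g_0=0$ otherwise. Define $p_0$ from $p(S)$ in the same way.

\begin{Lema}\label{L:frames}
\begin{enumerate}
\item Every compact set, and every union of a compact set and a frame, lies in the interior of a frame.
\item There is a frame of genus $g_0$ with $p_0$ punctures and one boundary circle.
\item Let $F$ be a frame, let $U$ be a component of $S\setminus F$, and let $E(U)=b_1\sqcup\dots\sqcup b_l$ with $\emptyset\ne b_j\in B$. Let $\gamma,\pi\in\N$, with $\gamma=0$ if $E(U)\in I_g$ and $\pi=0$ if $E(U)\in I_p$. Then there is a connected subsurface $N\subset\overline U$ of genus $\gamma$ with $\pi$ punctures, bounded by $\partial U$ and $l$ more circles, such that $F\cup N$ is a frame and the components $U_1,\dots,U_l$ of $U\setminus N$ satisfy $E(U_j)=b_j$.
\end{enumerate}
\end{Lema}

\begin{proof}
(1) The surface $S$ is exhausted by compact connected subsurfaces whose complementary components are each bounded by one circle \cite{AS}. Take a large one and add to it its complementary components of finite type. If a remaining component has finite genus, transfer its handles to the subsurface along bands. If it has finitely many punctures, transfer them in the same way. The result is a frame. Its interior contains a given frame $F$ as soon as the interior of the initial subsurface contains $F$ minus small neighbourhoods of its punctures.

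(3) By (1) there is a frame $F'$, with $F$ in its interior, so large that each component $U'$ of $U\setminus F'$ has $E(U')\subset b_j$ for some $j$. Tube together, inside $U$, the components with the same $j$. This gives $U_1,\dots,U_l$, and we put $N=\overline U\setminus\bigcup U_j$. If $E(U)\in I_g$, then $U$ is planar and so is $N$. Otherwise some $U_j$ has infinite genus. We can then move handles along bands from $N$ to $U_j$, or from $U_j$ to $N$, until $N$ has genus $\gamma$. Punctures are adjusted in the same way.

(2) Tube together all the complementary components of some frame. If $g(S)$ is finite, the new frame has genus $g(S)$, since its complement is planar. If not, move all its handles to the complement. Do the same with the punctures.
\end{proof}

\subsection{Curves and sides}

A simple closed curve is \emph{essential} if it bounds neither a disc nor a once-punctured disc. Give $S$ a complete hyperbolic metric obtained by gluing pairs of pants, possibly with cusps, along cuffs of length $1$. We identify the vertices of $\CC(S)$ with the simple closed geodesics, and call them \emph{curves}. Subsurfaces will be constructed topologically and then straightened so that their boundaries are geodesic. This preserves inclusions and disjointness of interiors. Two curves \emph{cross} if they are distinct and not adjacent in $\CC(S)$.

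A \emph{region} is a component of the complement of finitely many pairwise disjoint curves. Regions are open. A region homeomorphic to a thrice-punctured sphere is a \emph{pair of pants}, and it contains no curve. We recall three standard facts (see \cite{FM} and \cite{MM}).
\begin{enumerate}
\item[(F1)] Let $V$ be a region that is not a pair of pants. Then $V$ contains curves. Given finitely many curves that meet $V$, some curve contained in $V$ crosses all of them.
\item[(F2)] Two crossing curves $a,b$ fill a region $V(a,b)$ of finite type. It contains $a$ and $b$, and a curve meets $V(a,b)$ if and only if it crosses $a$ or $b$.
\item[(F3)] Every region of finite type that is not a pair of pants has the form $V(a,b)$.
\end{enumerate}
For (F1) and (F3) one applies to a curve a high power of a pseudo-Anosov map of $V$, or of a large finite type region inside $V$.

\begin{Def}[\sc Sides]
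A curve is \emph{outer} if it bounds a twice-punctured disc. A \emph{cut curve} is a separating curve that is not outer. A \emph{side} is one of the two components of the complement of a cut curve. If $U$ is a side, we denote the other component by $U^*$.
\end{Def}

\begin{Def}[\sc Stars]
A \emph{star} is a finite, possibly empty, set $X$ of pairwise disjoint sides such that $\bigcup_{U\in X}E(U)\ne E(S)$.
\end{Def}

The members of a star have pairwise disjoint closures, because a star cannot contain both $U$ and $U^*$. A subset of a star is a star, and so is any family obtained from a star by tubing.

\begin{Lema}\label{L:small}
Let $e\in E(S)$. The sides $U$ with $e\in E(U)$ form a basis of neighbourhoods of $e$. For each $n$, every neighbourhood of $e$ contains $n$ pairwise disjoint sides $U_1,\dots,U_n$ with $e\notin E(U_i)$.
\end{Lema}

\begin{proof}
For the first claim use the complementary components of large frames. For the second, take one-holed tori if $e$ is nonplanar, and thrice-punctured discs if $e$ is a limit of punctures. In the remaining case $e$ is not isolated in $E(S)$, since it is not a puncture. Then we take small sides around $n$ other points of $E(S)$ close to $e$.
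\end{proof}

\subsection{Weak second order logic}\label{SS:logic}

\begin{Def}[\sc The structure $\WW(S)$]
The structure $\WW(S)$ has three sorts:
\begin{enumerate}
\item the natural numbers, with $+$, $\cdot$ and the two constants $g_0$, $p_0$;
\item the algebra $B$, with its Boolean operations and the predicates $I_g$, $I_p$;
\item the set of finite sequences $s$ of elements of $B$, with the length function and the relation ``the $i$-th entry of $s$ is $b$''.
\end{enumerate}
Two end algebras are \emph{weakly second order equivalent} if the corresponding structures, without the two constants, are elementarily equivalent.
\end{Def}

Note that $g(S)=\infty$ if and only if $1\notin I_g$, and $p(S)=\infty$ if and only if $1\notin I_p$.

In the sequel, \emph{definable} means definable in $\CC(S)$ by a first order formula that has no parameters and does not depend on $S$. An \emph{interpretation} represents each sort of a structure as the quotient of a finite disjoint union of definable sets of tuples by a definable equivalence relation, in such a way that the basic relations and functions become definable. An interpretation gives a computable translation of sentences. We refer to \cite{Hod} for this and for back-and-forth arguments. We also use the fact that every decidable relation on $\N$ is given by a formula of $(\N,+,\cdot)$.

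\section{Ends and numbers in the curve graph}\label{S:interp}

This section is devoted to the following result.

\begin{Teo}\label{T:interp}
There is an interpretation of $\WW(S)$ in $\CC(S)$, without parameters, given by the same formulas for all surfaces $S$ of infinite type.
\end{Teo}

We begin with the topological types of curves. The next lemma is a first order form of the familiar description of cut curves as the cut vertices of adjacency graphs of pants decompositions; compare \cite{Sha} and \cite{HV}.

\begin{Lema}\label{L:types}
The sets of cut curves, of nonseparating curves and of outer curves are definable. Sides can be represented by pairs of curves so that the relations $x\subset U$, $c=\partial U$, $U'=U^*$, $U\subset U'$ and $U\cap U'=\emptyset$ are definable.
\end{Lema}

\begin{proof}
Let $c,c'$ be equal or disjoint curves, and let $x,y$ be curves in $S\setminus(c\cup c')$. By (F1), $x$ and $y$ lie in the same component of $S\setminus(c\cup c')$ if and only if some curve crosses both $x$ and $y$ and crosses neither $c$ nor $c'$. Say that $c\cup c'$ \emph{splits} if two different components contain curves. This condition is definable, and a single curve splits if and only if it is a cut curve.

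A side $U$ is represented by any pair $(\partial U,x)$ with $x\subset U$. The previous paragraph defines $x\subset U$, equality of sides, and $U'=U^*$. We claim that $U\subset U'$ if every curve in $U$ lies in $U'$. Indeed, $\partial U'$ then crosses no curve in $U$, so it misses $U$ by (F1), and $U$ is connected and meets $U'$. Hence inclusion is definable. Two sides $U,U'$ are disjoint if and only if $U'\subset U^*$.

Finally, let $c$ be a curve that is not a cut curve. We claim that $c$ is nonseparating if and only if $c\cup c'$ splits for some $c'$ that is not a cut curve. If $c$ is outer, then for each such $c'$ all components of $S\setminus(c\cup c')$ but one are twice-punctured discs, so $c\cup c'$ does not split. If $c$ is nonseparating, use lemma \ref{L:small} to choose a side $U$ such that $c\subset U^*$ and $U^*$ has infinite type. Let $c'$ be a band sum of $c$ and $\partial U$. It is homologous to $c$ modulo a separating curve, so it is nonseparating. One component of $S\setminus(c\cup c')$ contains $U$ and the other has infinite type. Hence $c\cup c'$ splits.
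\end{proof}

\begin{Lema}\label{L:algebra}
The end algebra $\EE(S)$ is interpretable in $\CC(S)$, in such a way that the map $U\mapsto E(U)$ on sides is definable.
\end{Lema}

\begin{proof}
A side of infinite type contains curves outside every compact set. Together with (F3), this shows that a side $U$ has finite type if and only if there are curves $a,b$ such that every curve in $U$ crosses $a$ or $b$. By lemma \ref{L:small}, $E(U)\cap E(U')\ne\emptyset$ if and only if some side of infinite type lies in both $U$ and $U'$. Since $E(U^*)$ is the complement of $E(U)$, the relations $E(U)=0$, $E(U)=1$ and $E(U)\subset E(U')$ are definable. By lemma \ref{L:frames}, every element of $B$ other than $0$ and $1$ has the form $E(U)$. So the ordered set $B$, and with it the Boolean operations, is interpreted on the set of sides together with two extra points for $0$ and $1$.

Now let $U$ be a side or $U=S$. We claim that:
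\begin{itemize}
\item $E(U)\in I_g$ if and only if there are curves $a,b$ such that every nonseparating curve in $U$ crosses $a$ or $b$;
\item $E(U)\in I_p$ if and only if there are curves $a,b$ such that every outer curve in $U$ crosses $a$ or $b$.
\end{itemize}
If $U$ has infinite genus, it contains nonseparating curves outside every compact set. If it has infinitely many punctures, the same holds for outer curves. For the converses, take a frame $F$ whose interior contains $\partial U$ and a pair of crossing curves, one of which is $\partial U$ if $U\ne S$. Write the interior of $F$ as $V(a,b)$. A curve in $U$ that crosses neither $a$ nor $b$ lies in the closure of a component $U'\subset U$ of $S\setminus F$. If $E(U)\in I_g$, then $U'$ is planar and bounded by one circle, so the curve is separating. If $E(U)\in I_p$, then $U'$ has no punctures, so the curve is not outer.
\end{proof}

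The next lemma allows us to quantify over stars.

\begin{Lema}\label{L:code}
There is a definable set of triples of curves $(a,b,d)$ and a definable relation $U\in X(a,b,d)$ such that the sets $X(a,b,d)$ are exactly the stars.
\end{Lema}

\begin{proof}
Let $a,b$ be crossing curves, and let $D$ be the set of curves that cross neither $a$ nor $b$. We claim that the curves in the frontier of $V(a,b)$ are the members of $D$ that cross no member of $D$. A frontier curve belongs to $D$, and a curve that crosses it meets $V(a,b)$, so it is not in $D$. Any other $c\in D$ lies in a region $V'\ne V(a,b)$ cut out by the frontier curves. This region is not a pair of pants, so by (F1) some curve in $V'$ crosses $c$. The claim follows.

For a third curve $d$, put
\[
X(a,b,d)=\{U \text{ a side}:\ \partial U \text{ is a frontier curve of } V(a,b),\ a\subset U^*,\ d \text{ crosses } \partial U\}.
\]
Membership in this set is definable. Its members are components of $S\setminus\overline{V(a,b)}$, so they are finitely many and pairwise disjoint. By lemma \ref{L:small}, $X(a,b,d)$ is a star if and only if some side of infinite type is disjoint from all its members. We keep only the triples that satisfy this definable condition.

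Let $X$ be any star. The region $R=S\setminus\bigcup_{U\in X}\overline U$ has infinite type. Intersecting it with a large frame, we find a region $V\subset R$ of finite type, not a pair of pants, whose frontier contains $\partial U$ for every $U\in X$. Write $V=V(a,b)$. The set $V^+=V\cup\bigcup_{U\in X}\overline U$ is a region cut out by the other frontier curves of $V$. By (F1), some curve $d\subset V^+$ crosses $\partial U$ for every $U\in X$. It crosses no other frontier curve of $V$. Thus $X=X(a,b,d)$.
\end{proof}

\begin{Lema}\label{L:count}
The relations $|X|=|Y|$, $|X|+|Y|=|Z|$ and $|X|\cdot|Y|=|Z|$ between stars are definable.
\end{Lema}

\begin{proof}
Write $X\sim Y$ if there is a star $Z$ such that every member of $X\cup Y$ lies in a member of $Z$, and every member of $Z$ contains exactly one member of $X$ and exactly one member of $Y$. This relation is definable, and it implies $|X|=|Y|$. Conversely, if $|X|=|Y|$, $X\cap Y=\emptyset$ and $X\cup Y$ is a star, then tubing in pairs gives $X\sim Y$.

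Now let $X,Y$ be any stars with $n$ members each. Choose $e,e'\in E(S)$ such that no member of $X$ is a neighbourhood of $e$ and no member of $Y$ is a neighbourhood of $e'$. If $e=e'$, take $2n$ sides as in lemma \ref{L:small} in a small neighbourhood of $e$, and divide them into two stars $X',Y'$ with $n$ members each. If $e\ne e'$, take $X'$ and $Y'$ as in that lemma in small disjoint neighbourhoods of $e$ and $e'$. In both cases $X\cup X'$, $X'\cup Y'$ and $Y'\cup Y$ are stars with $2n$ members. Therefore
\[
|X|=|Y|\iff\text{there are stars } X',Y' \text{ with } X\sim X'\sim Y'\sim Y.
\]

We have $|X|+|Y|=|Z|$ if and only if $Z$ is the disjoint union of two stars of cardinalities $|X|$ and $|Y|$. We have $|X|\cdot|Y|=|Z|$ if and only if there is a star $X'$ with $|X'|=|X|$ such that every member of $Z$ lies in a member of $X'$ and, for each $U\in X'$, the members of $Z$ contained in $U$ form a star of cardinality $|Y|$. To find $X'$, take $X'=X$ if $Y$ is empty, and otherwise tube the members of $Z$ in groups of $|Y|$.
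\end{proof}

\noindent\textbf{Proof of theorem \ref{T:interp}.}
By lemma \ref{L:small} there are stars of every finite cardinality. Hence lemmas \ref{L:code} and \ref{L:count} interpret $(\N,+,\cdot)$ on the set of stars, the star $X$ representing $|X|$. Lemma \ref{L:algebra} interprets the second sort. It remains to treat the constants and the sequences.

We have $g(S)\ge n$ if and only if there is a star with $n$ members, each containing a nonseparating curve. Indeed, such sides have positive genus, and $n$ disjoint one-holed tori form such a star. This defines $g_0$.

Call a side $U$ \emph{pointed} if it contains a side $U'\ne U$ such that the region $U\setminus\overline{U'}$ contains no curve. This is a definable condition. The region is then a pair of pants bounded by two separating curves, so it has a puncture. We have $p(S)\ge n$ if and only if there is a star with $n$ pointed members. To build one, choose $n$ punctures and a star with $n$ members that avoid them, and join each member by a band to a neighbourhood of one of these punctures. This defines $p_0$.

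Given stars $X$ and $Y$, define a locally constant function $h_{X,Y}:E(S)\to\N$ as follows. On $E(U)$, for $U\in X$, its value is the number $n_Y(U)$ of members of $Y$ contained in $U$. Elsewhere its value is $0$. The function $(Y,U)\mapsto n_Y(U)$ is definable, because these members form a star.

Every locally constant function $h:E(S)\to\N$ that vanishes somewhere has this form. Indeed, lemma \ref{L:frames} gives a frame whose complementary components have the level sets of $h$ as their sets of ends. Let $X$ consist of the components on whose ends $h\ne0$. They have infinite type, so lemma \ref{L:small} lets us place the required number of members of $Y$ inside each of them.

Let $\mathrm{bit}_i(m)$ be the $i$-th binary digit of $m$. A quadruple $(X,Y,r,m)$, with $r,m\in\N$, will represent the sequence $(s_0,\dots,s_{r-1})$ given by
\[
s_i=\{e\in E(S):\ \mathrm{bit}_i(h_{X,Y}(e))\ne\mathrm{bit}_i(m)\}.
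\]
Every finite sequence in $B$ is represented. To see this, fix $e_0\in E(S)$. Choose $m<2^r$ with $\mathrm{bit}_i(m)=1$ exactly when $e_0\in s_i$. Choose $h(e)<2^r$ with $\mathrm{bit}_i(h(e))=1$ exactly when $s_i$ contains one of $e,e_0$ and not the other. Then $h$ is locally constant and $h(e_0)=0$, so $h=h_{X,Y}$ for some $X,Y$.

The length of the sequence is $r$. Its entry $s_i$ is the least upper bound in $B$ of
\[
\{E(U):\ U\in X,\ \mathrm{bit}_i(n_Y(U))=1\}
\]
if $\mathrm{bit}_i(m)=0$, and the complement of this bound otherwise. So the entries are definable. It follows that the relation ``two quadruples represent the same sequence'' is definable too.\qed

\section{Proof of main results}

\subsection{Translation}

Here we construct the map $\varphi\mapsto\varphi^\dagger$ of theorem \ref{T:trans}. A tuple of curves will be described by a finite combinatorial object together with a finite partition of $E(S)$.

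\begin{Def}[\sc Patterns]
A \emph{pattern} is a compact, connected, oriented, triangulated surface $M$ with a set of marked interior vertices, whose boundary is nonempty and consists of numbered circles with three edges each. We write $M^\circ$ for $M$ minus its marked vertices. A \emph{loop} of $M$ is a simple closed edge path in an iterated barycentric subdivision of $M$ that lies in the interior of $M^\circ$ and bounds no disc with at most one marked vertex.

An \emph{enlargement} of $M$ is a pattern $M'$ obtained by attaching to the $i$-th boundary circle of $M$, for every $i$, a connected triangulated surface $N_i$ that has at least one more boundary circle and possibly some marked vertices. The $N_i$ are pairwise disjoint, and the orientation of $M'$ extends that of $M$.
\end{Def}

A loop of $M$ is also a loop of any enlargement. Patterns and loops are finite objects, and we code them by natural numbers. Being a pattern, a loop or an enlargement is decidable, and the genus, marked vertices and boundary circles of $M$ and of each $N_i$ are computable. It is also decidable whether two loops are isotopic in $M^\circ$, and whether they can be made disjoint there: put them in general position, remove bigons, and check whether the resulting circles are disjoint and whether they bound an annulus \cite[\S1.2]{FM}. Hence all these notions can be expressed in the first sort of $\WW(S)$.

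\begin{Def}[\sc Placements]
A \emph{placement} of $M$ is an orientation-preserving homeomorphism $\iota$ from $M^\circ$ onto a frame of $S$. We put $\beta(\iota)=(E(U_1),\dots,E(U_k))$, where $U_i$ is the complementary component bounded by the image of the $i$-th boundary circle.

Let $s,s'$ be sequences in $B$ indexed by the boundary circles of $M$ and $M'$. We say that $(M',s')$ \emph{refines} $(M,s)$ if $M'$ is an enlargement of $M$, the entries of $s'$ are nonempty and pairwise disjoint, and for each $i$:
\begin{enumerate}
\item $s_i$ is the union of the entries of $s'$ indexed by the boundary circles of $M'$ that lie in $N_i$;
\item $N_i$ has genus $0$ if $s_i\in I_g$, and has no marked vertices if $s_i\in I_p$.
\end{enumerate}
\end{Def}

Refinement is expressed by a formula in the language of $\WW(S)$ that does not depend on $S$.

\begin{Lema}\label{L:place}
Let $\iota$ be a placement of $M$.
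\begin{enumerate}
\item The images of loops of $M$ are essential in $S$. The images of two loops are isotopic, or can be made disjoint, in $S$ if and only if the same holds for the loops in $M^\circ$.
\item If $(M',s')$ refines $(M,\beta(\iota))$, then $\iota$ extends to a placement $\iota'$ of $M'$ with $\beta(\iota')=s'$.
\item For every curve $c$ of $S$ there are an enlargement $M'$, a placement $\iota'$ of $M'$ extending $\iota$, and a loop $y$ of $M'$, such that $(M',\beta(\iota'))$ refines $(M,\beta(\iota))$ and $\iota'(y)$ is isotopic to $c$.
\end{enumerate}
\end{Lema}

\begin{proof}
Let $F=\iota(M^\circ)$, with complementary components $U_1,\dots,U_k$.

(1) Consider a disc, a once-punctured disc, an annulus or a bigon in $S$ whose boundary lies in the interior of $F$. It cannot contain any $U_i$, since $U_i$ has infinite type. So it lies in $F$. The statement now follows from the bigon criterion and from the fact that disjoint isotopic essential circles bound an annulus.

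(2) Apply lemma \ref{L:frames}(3) to each $U_i$, with the partition given by $s'$ and with the genus and number of marked vertices of $N_i$. By the classification of finite type surfaces, there is an orientation-preserving homeomorphism from $N_i$, minus its marked vertices, onto the resulting subsurface. It can be chosen to match the boundary circles in the prescribed way, and to agree with $\iota$ on the circle shared with $M$. These homeomorphisms and $\iota$ fit together to give $\iota'$.

(3) Take a frame $F'$ with $F\cup c$ in its interior. Each $F'\cap\overline{U_i}$ is connected, because $F'$ is connected and $U_i$ is bounded by one circle. It has another boundary circle, because $U_i$ has infinite type. It is planar if $E(U_i)\in I_g$, and it has no punctures if $E(U_i)\in I_p$, because the same is true of $U_i$. Filling in the punctures of these pieces and triangulating them, we obtain $M'$ and $\iota'$. Finally, $c$ is isotopic in $F'$ to the image of a loop.
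\end{proof}

If $x$ is a loop, we also write $\iota(x)$ for the vertex of $\CC(S)$ that it determines.

\begin{Prop}\label{P:induction}
From each formula $\varphi(x_1,\dots,x_n)$ about graphs one can compute a formula $\varphi^*(M,s,x_1,\dots,x_n)$ with the following property. For every surface $S$ of infinite type, every placement $\iota$ of a pattern $M$ in $S$, and all loops $x_1,\dots,x_n$ of $M$,
\[
\CC(S)\models\varphi(\iota(x_1),\dots,\iota(x_n))
\iff
\WW(S)\models\varphi^*(M,\beta(\iota),x_1,\dots,x_n).
\]
\end{Prop}

\begin{proof}
We argue by induction on $\varphi$. Translate equality by ``the two loops are isotopic in $M^\circ$'', and adjacency by ``they are not isotopic and can be made disjoint in $M^\circ$''. This is correct by lemma \ref{L:place}(1). Let the translation commute with the connectives. If $\varphi(\bar x)$ is $\exists y\,\theta(\bar x,y)$, let $\varphi^*(M,s,\bar x)$ be
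\[
\exists M'\,\exists s'\,\exists y\ \bigl[(M',s')\text{ refines }(M,s)\ \wedge\ y\text{ is a loop of }M'\ \wedge\ \theta^*(M',s',\bar x,y)\bigr].
\]
Suppose that $\theta(\iota(\bar x),c)$ holds for a curve $c$. Take $M'$, $\iota'$ and $y$ from lemma \ref{L:place}(3). The induction hypothesis for $\iota'$ shows that $M'$, $\beta(\iota')$ and $y$ are witnesses for $\varphi^*(M,\beta(\iota),\bar x)$.

Conversely, let $M'$, $s'$ and $y$ be witnesses. By lemma \ref{L:place}(2), $\iota$ extends to a placement $\iota'$ of $M'$ with $\beta(\iota')=s'$. The induction hypothesis for $\iota'$ gives $\theta(\iota(\bar x),\iota'(y))$.
\end{proof}

\subsection{Classification}

\noindent\textbf{Proof of theorem \ref{T:trans}.}
The map $\psi\mapsto\psi^\ddagger$ is given by theorem \ref{T:interp}. For a sentence $\varphi$, let $\varphi^\dagger$ say that there is a pattern $M$ of genus $g_0$, with $p_0$ marked vertices and one boundary circle, such that $\varphi^*(M,(1))$ holds. Here $(1)$ is the sequence whose only entry is $1\in B$. Such patterns exist, and by lemma \ref{L:frames}(2) each of them has a placement $\iota$. Necessarily $\beta(\iota)=(1)$. Now apply proposition \ref{P:induction}.\qed

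\medskip
\noindent\textbf{Proof of theorem \ref{T:class}.}
By theorem \ref{T:trans}, $\CC(S_1)\equiv\CC(S_2)$ if and only if $\WW(S_1)\equiv\WW(S_2)$. Every natural number is singled out by a formula of arithmetic. So the last condition holds if and only if the constants $g_0,p_0$ agree and the end algebras are weakly second order equivalent. Equivalent end algebras agree on whether $1\in I_g$ and on whether $1\in I_p$. Given this, the constants agree if and only if $g(S_1)=g(S_2)$ and $p(S_1)=p(S_2)$.\qed

\medskip
\noindent\textbf{Proof of corollary \ref{C:arith}.}
The first sort of $\WW(S)$ is $(\N,+,\cdot)$, so the interpretation is part of theorem \ref{T:interp}. Decidability and stability pass to structures interpreted without parameters, and arithmetic has neither property.\qed

\begin{remark}
Theorem \ref{T:trans} also gives the exact degree of undecidability: the theories of $\CC(S)$ and $\WW(S)$ are many-one equivalent. If $B$ is finite, then $\WW(S)$ is interpretable in arithmetic. So, for example, the theory of the curve graph of the Loch Ness monster is many-one equivalent to true arithmetic.
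\end{remark}

\subsection{Rigidity}\label{SS:rigid}

\begin{Lema}\label{L:CB}
Let $S$ have infinite type and put $E=E(S)$. For all $k,n\in\N$ there is a formula of $\WW(S)$, independent of $S$, which says of $b\in B$ that $b\cap E^{(k)}$ has exactly $n$ points.
\end{Lema}

\begin{proof}
Let $J_k=\{b\in B: b\cap E^{(k)}=\emptyset\}$, so that $J_0=\{0\}$. Suppose that we have a formula for $J_k$. The set $b\cap E^{(k)}$ is a single point if and only if $b\notin J_k$ and, for every $b'\subset b$ in $B$, one of $b'$ and $b\setminus b'$ lies in $J_k$. Call such a $b$ a $k$-atom. For $n\geq1$, the set $b\cap E^{(k)}$ has $n$ points if and only if $b$ is a disjoint union of $n$ $k$-atoms. By compactness, $b\in J_{k+1}$ if and only if $b\cap E^{(k)}$ is finite. This means that $b\in J_k$ or that $b$ is the union of a finite sequence of $k$-atoms, which gives a formula for $J_{k+1}$.
\end{proof}

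\noindent\textbf{Proof of theorem \ref{T:rigid}.}
A surface of finite type either has no curves or has a filling pair. So the sentence ``there is a curve, and for all $a,b$ some curve crosses neither $a$ nor $b$'' holds in $\CC(S')$ exactly when $S'$ has infinite type. By theorem \ref{T:trans}, it is enough to characterize $S$ among the surfaces $S'$ of infinite type by one sentence about $\WW(S')$.

Suppose that $S$ has infinite genus, $n$ nonplanar ends and $p$ punctures, with $n$ and $p$ finite. We state that $B$ has $2^n$ elements, $I_g=\{0\}$, $1\in I_p$ and $p_0=p$. Theorem \ref{T:Ric} shows that this determines $S$.

Suppose that $S=S_\infty(Y)$. The conditions $I_g=\{0\}$, $1\in I_p$ and $p_0=0$ say that $S'$ has no planar ends, and then $\Ends(S')=E(S')$. If $Y$ is a Cantor set, we add that $B$ has no atoms. Otherwise $Y^{(k)}$ has exactly $n$ points for some $k$ and some $n\geq1$, and by lemma \ref{L:CB} we can require the same of $E(S')^{(k)}$. In both cases $\Ends(S')$ is homeomorphic to $Y$, by the characterization of the Cantor set or by theorem \ref{T:MS}. So theorem \ref{T:Ric} applies.

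Finally, suppose that $S=S_g(Y)$ with $g$ finite. The conditions $1\in I_g$ and $g_0=g$ say that $S'$ has genus $g$, and then $E(S')=\Ends(S')^{(1)}$. If $Y$ is a Cantor set, we add that $1\in I_p$ and $p_0=0$, so that $\Ends(S')$ has no isolated points. Otherwise $Y^{(k)}$ has exactly $n$ points for some $k,n\ge1$, and we require that $E(S')^{(k-1)}$ have $n$ points. We conclude as before.\qed

\section{Counterexamples}\label{S:counter}

We now show that theorem \ref{T:rigid} fails for every countable space of infinite rank. All spaces in this section are compact, metrizable and totally disconnected.

\begin{Def}[\sc $\omega$-atomic spaces]
A space $Y$ is \emph{$\omega$-atomic} if, for every $k\in\N$, the isolated points of $Y^{(k)}$ are dense in $Y^{(k)}$. It has \emph{infinite height} if $Y^{(k)}\ne\emptyset$ for every $k\in\N$.
\end{Def}

Countable spaces are $\omega$-atomic. Clopen subsets and derivatives of $\omega$-atomic spaces are $\omega$-atomic.

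\begin{Teo}\label{T:counter}
Let $g\in\N\cup\{\infty\}$, and let $Y$ be $\omega$-atomic of infinite height. A surface $S$ satisfies $\CC(S)\equiv\CC(S_g(Y))$ if and only if it is homeomorphic to $S_g(Z)$ for some $\omega$-atomic space $Z$ of infinite height.
\end{Teo}

The proof uses the standard back-and-forth method for Boolean algebras; compare \cite{AK}. For a nonempty space $Y$, let $\sigma_k(Y)$ be the homeomorphism type of $Y$ if $Y^{(k)}=\emptyset$, and a fixed symbol $*$ otherwise.

\begin{Lema}\label{L:game}
Let $Y,Z$ be nonempty $\omega$-atomic spaces with $\sigma_{k+1}(Y)=\sigma_{k+1}(Z)$. For every partition $Y=Y_0\sqcup\dots\sqcup Y_l$ into nonempty clopen sets there is a partition $Z=Z_0\sqcup\dots\sqcup Z_l$ into nonempty clopen sets with $\sigma_k(Y_j)=\sigma_k(Z_j)$ for all $j$.
\end{Lema}

\begin{proof}
If $Y^{(k+1)}=\emptyset$, then $Y$ and $Z$ are homeomorphic and there is nothing to prove. Otherwise $Z^{(k+1)}\ne\emptyset$, and we may assume that $Y_0^{(k+1)}\ne\emptyset$. For $r\le k$ the set $Z^{(r)}$ is infinite, so it has infinitely many isolated points. Each of them has arbitrarily small clopen neighbourhoods in $Z$ that contain no other point of $Z^{(r)}$. Call such a neighbourhood an $r$-block.

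Let $j\ge1$. If $Y_j^{(k)}\ne\emptyset$, let $Z_j$ be a $k$-block. If not, then $Y_j^{(r)}$ has exactly $n$ points for some $r<k$ and some $n\ge1$, and we let $Z_j$ be a union of $n$ disjoint $r$-blocks. In the second case $Z_j$ is homeomorphic to $Y_j$ by theorem \ref{T:MS}. We can take all the blocks pairwise disjoint. Their complement $Z_0$ contains $Z^{(k+1)}$, so $\sigma_k(Z_0)=*=\sigma_k(Y_0)$.
\end{proof}

\noindent\textbf{Proof of theorem \ref{T:counter}.}
Let $S_1=S_g(Y)$ and $S_2=S_g(Z)$, with $Z$ as in the statement. If $g$ is finite, then $E(S_1)=Y^{(1)}$ and $E(S_2)=Z^{(1)}$, and both surfaces have $I_g=B$, $I_p=\{0\}$ and $(g_0,p_0)=(g,0)$. If $g=\infty$, then $E(S_1)=Y$ and $E(S_2)=Z$, and both have $I_g=\{0\}$, $I_p=B$ and $(g_0,p_0)=(0,0)$. In either case $E(S_1)$ and $E(S_2)$ are $\omega$-atomic of infinite height.

A \emph{position of level $k$} is a bijection between finite partitions of $E(S_1)$ and $E(S_2)$ into nonempty clopen sets, such that corresponding pieces have the same $\sigma_k$. A position induces an isomorphism between the finite subalgebras that the two partitions generate. Extend it entry by entry to the sequences in these subalgebras, and by the identity to $\N$. The result is a partial isomorphism from $\WW(S_1)$ to $\WW(S_2)$.

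The trivial partitions form a position of every level. Suppose that we are given a position of level $k+1$, and an element or a finite sequence of either end algebra. Refine the partition on that side so that it generates the new elements. Applying lemma \ref{L:game} to each old piece, we obtain a position of level $k$ that extends the old one and includes the new element or sequence. By the Ehrenfeucht--Fra\"iss\'e theorem, $\WW(S_1)\equiv\WW(S_2)$. Theorem \ref{T:trans} then gives $\CC(S_1)\equiv\CC(S_2)$.

Conversely, suppose that $\CC(S)\equiv\CC(S_g(Y))$. The sentences used in the proof of theorem \ref{T:rigid} show that $S$ has infinite type and is homeomorphic to $S_g(Z)$, where $Z=\Ends(S)$. For each $k$, lemma \ref{L:CB} lets us state that $1\notin J_k$ and that every $b\notin J_k$ contains a $k$-atom. Hence $E(S)$ is $\omega$-atomic of infinite height. If $g=\infty$, then $Z=E(S)$ and we are done. If $g$ is finite, then $Z^{(1)}=E(S)$, and the sentence $I_p=\{0\}$ shows that the isolated points are dense in $Z$.\qed

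\begin{Cor}
Let $g\in\N\cup\{\infty\}$ and let $Y$ be countably infinite. The theory of $\CC(S_g(Y))$ determines $S_g(Y)$ up to homeomorphism if and only if $Y$ has finite Cantor--Bendixson rank.
\end{Cor}

\begin{proof}
Theorem \ref{T:rigid} covers finite rank. The ordinal spaces $\omega^\alpha\cdot n+1$, with $\omega\le\alpha<\omega_1$ and $n\ge1$, are pairwise nonhomeomorphic, $\omega$-atomic and of infinite height. If $Y$ has infinite rank, then by theorem \ref{T:counter} all of them give the same theory as $Y$.
\end{proof}

\begin{remark}
Place a copy of $\omega^\omega+1$ inside each bounded gap of the middle thirds Cantor set. The union $Z$ of these copies and the Cantor set is compact, uncountable, $\omega$-atomic and of infinite height. So $\CC(S_g(Z))\equiv\CC(S_g(\omega^\omega+1))$, and the theory of the curve graph does not detect whether the space of ends is countable.
\end{remark}

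\end{document}
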